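# Counting diamonds: a simple proof of the Linial–Morgenstern bound on 4-cycles in tournaments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linial and Morgenstern used flag algebras to show that the densities of 3-cycles and 4-cycles in a large tournament satisfy $c_4\ge 18c_3^2/(1+8c_3)-o(1)$. We prove an exact finite form of this inequality by a short double count. In an independent section we also prove $c_4\ge 3c_3^{3/2}-o(1)$. This confirms their conjecture on the minimum of $c_4$ at every density $c_3=1/(4k^2)$.

## 1. Introduction

Fix a tournament on $n\ge4$ vertices. Let $C$ and $T$ be its numbers of cyclic and transitive triples, and let $Q$ be the number of 4-sets that contain a directed 4-cycle. Put
$$c_3=C\Big/\binom n3,\qquad c_4=Q\Big/\binom n4 .$$

### Previous results

The main result of Linial and Morgenstern [5, Lemma 2.5] is
$$c_4\ge \frac{18c_3^2}{1+8c_3}-o(1)\qquad(n\to\infty).\tag{1}$$
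They conjectured that, for given $c_3$, the asymptotic minimum of $c_4$ is attained by a *random blow-up* of a transitive tournament. Here the vertices are split into ordered parts, arcs between parts point forward, and arcs inside parts are random. With $k$ equal parts, $c_3\to1/(4k^2)$ and $c_4\to3/(8k^3)$. Inequality (1) shows that this is optimal for $k=1,2$.

The proof of (1) in [5] is a flag-algebra certificate. It evaluates five moments of two random variables $X,Y$ defined on the arcs. It combines these with a linear relation between 3- and 4-vertex densities to obtain two further moments involving the test function $Z=1+2(X-Y)$, and then applies Cauchy–Schwarz to $X$ and $Z$. The authors write that this derivation "could not have been carried out without seeing what flag-algebra calculations yield", and they ask for a more transparent method.

Chan, Grzesik, Král' and Noel [3] proved the conjecture for $c_3\ge1/36$ by spectral methods. Their result covers $k\le3$, and it implies (1) in that range.

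### What is new

We give a counting proof of (1) in the following form, which holds for every $n\ge 4$ and every density.

**Theorem 1.** *Every tournament on $n\ge4$ vertices satisfies*
$$c_4\ \ge\ \frac{n}{n-3}\cdot\frac{18c_3^2}{1+8c_3}-\frac{6c_3}{n-3}.$$

The idea is to bound from above the number of 4-sets that contain a cyclic triple but no 4-cycle. These sets are called *diamonds*. The proof uses a single statistic, the number of diamonds containing a triple, and it needs no test function.

Two ingredients are known. Five vertices always span zero or two diamonds, a fact that underlies a construction of Baber (see [1, 4]) and that we reprove below. The double count is de Caen's [2], which Gunderson and Semeraro [4] used to obtain the bound $\frac n{16}\binom n3$ on the number of diamonds. The new step is to average over cyclic and transitive triples *separately*, which gives exactly (1).

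Section 2 contains the whole proof of Theorem 1. Section 3 is not needed for it and proves the following additional result.

**Theorem 2.** *Every tournament on $n\ge 4$ vertices satisfies $c_4\ge 3c_3^{3/2}-O(1/n)$, with an absolute implied constant.*

This improves (1) for $0<c_3<1/16$. It also shows that the balanced random blow-up is asymptotically optimal for every $k$, a case of the conjecture singled out in [5]. To my knowledge this was open for all $k\ge4$. We do not settle the conjecture at the intermediate densities.

## 2. Proof of Theorem 1

A *diamond* consists of a cyclic triple, its *base*, and an *apex* that beats all three base vertices or loses to all three. It contains one cyclic and three transitive triples. Let $D$ be the number of diamonds.

A vertex outside a cyclic triple either is an apex for it or can be inserted into it to make a 4-cycle. A 4-set with a 4-cycle contains exactly two cyclic triples, one on each diagonal. Hence
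$$(n-3)C=D+2Q.\tag{2}$$

**Lemma 3.** *A vertex $v$ outside a diamond $K$ forms a diamond with exactly one triple of $K$.*

*Proof.* Reversing all arcs if necessary, assume that the apex $p$ of $K$ beats the base. Two-colour the vertices of $K$ according to whether they beat $v$. The base forms a diamond with $v$ exactly when it is monochromatic.

Every other triple has the form $p,x,y$, where $x\to y$ is an arc of the base. It can form a diamond with $v$ only with apex $p$ (meaning $p\to v$, $v\to x$, $y\to v$) or with apex $y$ (meaning these three arcs are reversed). So it forms one exactly when the colours of $p,x,y$ alternate, that is, when the arc $x\to y$ enters the colour class of $p$. The base has no such arc if it is monochromatic, and exactly one otherwise. ∎

For a triple $S$, let $m(S)$ be the number of diamonds containing $S$. By the lemma, the values of $m$ on the four triples of any diamond add up to $4+(n-4)=n$. Summing over all diamonds gives $\sum_S m(S)^2=nD$.

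The values of $m$ add up to $D$ on the $C$ cyclic triples, and to $3D$ on the $T$ transitive triples. If $D>0$, then $C,T>0$, and convexity on each class gives
$$nD=\sum_S m(S)^2\ \ge\ \frac{D^2}{C}+\frac{(3D)^2}{T}.\tag{3}$$
Thus $D\le nCT/(T+9C)$, which also holds when $D=0$. By (2),
$$2Q+3C=nC-D\ \ge\ \frac{9nC^2}{T+9C}.$$
Since $T+9C=(1+8c_3)\binom n3$, dividing by $2\binom n4=\frac{n-3}2\binom n3$ proves Theorem 1. ∎

**Remark.** The only inequality used is (3), so equality holds exactly when $m$ is constant on the cyclic triples and constant on the transitive triples. This explains the sharp cases of (1). In a random tournament both values are about $n/4$. In the balanced random blow-up with two parts they are about $5n/8$ and $n/8$. With three or more equal parts, a transitive triple that meets three parts lies in no diamond, and the bound is no longer sharp.

## 3. A supplement: proof of Theorem 2

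We use the arc statistics of [5], together with a pointwise inequality and a Fourier estimate. Write $z_+=\max(z,0)$.

### Arc statistics

Let $d_u$ be the outdegree of $u$. For a uniformly random arc $u\to v$, put
$$X=\frac{\#\{w:v\to w\to u\}}n,\qquad Y=\frac{\#\{w:u\to w\to v\}}n,\qquad \Delta=\frac{d_u-d_v}n .$$
Common out-neighbours cancel in $d_u-d_v$, so $\Delta=Y-X+1/n$. In particular, $X\ge\max(0,-\Delta)$.

The sums of $nX$, $nY$ and $\binom{nX}2$ over all arcs are $3C$, $T$ and $Q$, respectively. Therefore, up to errors $O(1/n)$,
$$\mathbb EX=c_3,\qquad \mathbb EX^2=\frac{c_4}6,\qquad \mathbb E\Delta=\frac{1-4c_3}3.\tag{4}$$
We also have the exact identities
$$\mathbb E[X\Delta]=0,\qquad \mathbb E\Delta^2=\tfrac12\,\mathbb E\Delta.\tag{5}$$
The first holds because $\Delta$ sums to zero around every cyclic triple. For the second, put $s_u=d_u-(n-1)/2$. The $s_u$ sum to zero, and the outdegree of $u$ minus its indegree is $2s_u$. Hence
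$$\sum_{u\to v}(s_u-s_v)^2=n\sum_u s_u^2,\qquad \sum_{u\to v}(s_u-s_v)=2\sum_u s_u^2,$$
which gives the identity.

### Two inequalities

**Lemma 4.** *Let $a>0$, and let $X,\Delta$ be real numbers with $X\ge\max(0,-\Delta)$. With $t=|\Delta|$,*
$$F:=16X^2+12X\Delta-8aX-3a\Delta+a^2\ \ge\ a^2-3at-\frac{(a-t)_+^3}{a}.$$

*Proof.* If $t\le3a/4$, the right side equals $-3t^2+t^3/a$, which is at most $-\frac94t^2$. On the other hand,
$$F=\left(4X+\tfrac32\Delta-a\right)^2-\tfrac94t^2\ge-\tfrac94t^2 .$$
If $t>3a/4$, we use
$$F-a^2+3at=\begin{cases}4X(4X+3t-2a)&\text{if }\Delta=t,\\[2pt] (4X-3t)(4X-2a)&\text{if }\Delta=-t.\end{cases}$$
This is nonnegative, because $X\ge0$ in the first case and $X\ge t$ in the second. ∎

**Lemma 5.** *Let $U,V$ be independent, identically distributed random variables in $[0,1]$, and let $t=|U-V|$. For every $a>0$,*
$$\mathbb E\,(a-t)_+^3\ \le\ \frac{a^4}2+3a^2\,\mathbb E\left(t^2-t+\frac16\right).$$

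*Proof.* Consider the continuous 1-periodic function $h(s)=\sum_{\ell\in\mathbb Z}(a-|s+\ell|)_+^3$. Its mean is $a^4/2$. By integration by parts, its Fourier coefficient at a frequency $\xi\in2\pi\mathbb Z\setminus\{0\}$ is
$$2\int_0^a(a-s)^3\cos(\xi s)\,ds=\frac{6a^2}{\xi^2}-\frac{12(1-\cos a\xi)}{\xi^4}\ \le\ \frac{6a^2}{\xi^2}.$$
The Fourier series converges absolutely, and $\mathbb Ee^{i\xi(U-V)}=|\mathbb Ee^{i\xi U}|^2\ge0$. Summing over these frequencies, we get
$$\mathbb E\,(a-t)_+^3\le\mathbb E\,h(U-V)\le\frac{a^4}2+3a^2\,\mathbb E\sum_{\xi}\frac{2e^{i\xi(U-V)}}{\xi^2}.$$
The lemma now follows from the classical expansion $\sum_\xi 2e^{i\xi s}/\xi^2=s^2-|s|+\frac16$, valid for $|s|\le1$. ∎

### Completing the proof

We may assume $c_3>0$. Put $a=2\sqrt{c_3}$, so that $0<a\le2$, and average Lemma 4 over the arcs. By (4) and (5),
$$\mathbb EF=\tfrac83c_4-4ac_3-a+a^2+O(1/n).\tag{6}$$

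Let $U=d_u/n$ and $V=d_v/n$ for two independent uniformly random vertices $u,v$. Every pair of distinct vertices carries exactly one arc. So $|\Delta|$ is distributed as $|U-V|$ conditioned on $u\ne v$, an event of probability $1-1/n$. The functions $t$, $t^2$ and $(a-t)_+^3/a$ lie between $0$ and $4$ on $[0,1]$, so this conditioning changes their expectations by $O(1/n)$, uniformly in $a$. Lemmas 4 and 5, followed by (4) and (5), now give
$$\begin{aligned}
\mathbb EF&\ge a^2-3a\,\mathbb E|\Delta|-\frac{a^3}2-3a\,\mathbb E\left(\Delta^2-|\Delta|+\frac16\right)-O(1/n)\\
&=a^2-\frac{a^3}2-a+2ac_3-O(1/n).
\end{aligned}$$
Comparing this with (6), we obtain
$$\tfrac83c_4\ \ge\ 6ac_3-\frac{a^3}2-O(1/n)=8c_3^{3/2}-O(1/n).$$
This proves Theorem 2. ∎
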